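\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[cor]{Definition}
\newtheorem{remark}[cor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Symmetrization and $p$-harmonic functions]{Spherical symmetrization and the growth\\ of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degree of a positive homogeneous $p$-harmonic function which vanishes on the lateral boundary of a cone in $\R^n$, $n\ge3$. For $p\ge2$ we prove a Faber--Krahn inequality: among cones of a given solid angle, the absolute value of the degree is minimized by the circular cone and by no other. This is false for $1<p<p_n$, where $p_n>1$ in every dimension and $p_n\to2$ as $n\to\infty$. For each $p>2$ and all large $n$, we also construct $p$-subharmonic functions with spiral support which grow more slowly than is possible in the symmetrized domain. Thus the Faber--Krahn inequality for cones holds in all dimensions exactly when $p\ge2$, and the growth theorem of Friedland and Hayman holds in all dimensions exactly when $p=2$.
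\end{abstract}

\maketitle

\section{Introduction and main results}

A harmonic function which is confined to a narrow region must grow quickly. The sharp form of this principle is the following classical theorem. In its statement, $|S|$ is the normalized measure of a set $S\subseteq\Sph$, and $\cone_S=\{r\sigma: r>0,\ \sigma\in S\}$ is the cone over $S$. A \emph{cap} is an open geodesic ball in $\Sph$ of radius less than $\pi$.

\begin{thm}[Sperner \cite{Sp}, Friedland and Hayman \cite{FH}]\label{thm:classical}
For a smooth domain $S\subsetneq\Sph$, let $\alpha(S)>0$ be the degree of the positive homogeneous harmonic function in $\cone_S$ which vanishes on $\partial\cone_S$. Let $\Sigma$ be a cap.

(i) If $|S|\le|\Sigma|$, then $\alpha(S)\ge\alpha(\Sigma)$.

(ii) Suppose $U\not\equiv0$ is continuous, nonnegative and subharmonic in $\R^n$, and that $|\{\sigma: U(r\sigma)>0\}|\le|\Sigma|$ for every $r>0$. Then
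\[
\liminf_{r\to\infty}\, r^{-\alpha(\Sigma)}\max_{|X|=r}U(X)>0 .
\]
\end{thm}

The purpose of this article is to decide for which $p\in(1,\infty)$ these two statements remain true, in every dimension, for the $p$-Laplace equation
\begin{equation}\label{eq:plap}
\divg\left(|DU|^{p-2}DU\right)=0 .
\end{equation}
It turns out that the two statements have different answers. We assume throughout that $n\ge3$.

\begin{definition}
Let $S\subsetneq\Sph$ be open and connected. A number $\alpha\neq0$ is an \emph{exponent} of $S$ if there is a function $\phi\in C(\bar S)$, positive in $S$ and zero on $\partial S$, such that $U(r\sigma)=r^\alpha\phi(\sigma)$ solves \eqref{eq:plap} in $\cone_S$.
\end{definition}

We first review what is known about these numbers. Homogeneous solutions were found by Krol' \cite{Kr} in circular cones, and by Tolksdorf \cite{To} in cones over smooth domains, where they describe the behavior of solutions near a conical boundary point. Every smooth $S$ has exactly one positive exponent $\alpha^+(S)$ and one negative exponent $\alpha^-(S)$; see Porretta and V\'eron \cite{PV}, and Gkikas and V\'eron \cite{GV} for rough domains. Precise information about their values is available for planar sectors and for circular cones; we refer to \cite{ALV,LMTW,LS} and the references there.

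For $p=2$, the exponents are determined by the first Dirichlet eigenvalue of $S$. Part (i) of Theorem~\ref{thm:classical} is then proved by rearranging the Rayleigh quotient, and part (ii) follows by Carleman's method, or from the star function of Baernstein and Taylor \cite{BT}. For $p\ne2$ the equation for $\phi$ is
\begin{equation}\label{eq:sph}
-\divg\left(\rho^{p-2}\nabla\phi\right)=\alpha\big((p-1)\alpha+n-p\big)\rho^{p-2}\phi,
\qquad \rho^2=\alpha^2\phi^2+|\nabla\phi|^2 .
\end{equation}
This is not the eigenvalue problem for the spherical $p$-Laplacian, and no Rayleigh quotient is at hand. Energy methods still give growth estimates, as in \cite{GLM}, but they lose in the exponent; the consequences of such a loss in a free boundary problem are discussed in \cite{BL}. To our knowledge, neither part of Theorem~\ref{thm:classical} had been proved or disproved for any $p\neq2$ and $n\ge3$.

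Our first result extends part (i) to all $p\ge2$. It applies to exponents of either sign and requires no regularity of $S$.

\begin{thm}\label{thm:FK}
Assume $p\ge2$. Let $\Sigma$ be a cap, and let $\alpha$ be an exponent of a domain $S$ with $|S|\le|\Sigma|$. Then
\[
\alpha\ge\alpha^+(\Sigma)\quad\mbox{if }\alpha>0,\qquad\qquad \alpha\le\alpha^-(\Sigma)\quad\mbox{if }\alpha<0 .
\]
In either case, equality holds only if $S$ is congruent to $\Sigma$.
\end{thm}

A Phragm\'en--Lindel\"of principle follows, in which the cone enters only through its solid angle.

\begin{cor}\label{cor:PL}
Assume $p\ge2$. Let $\Sigma$ be a cap and $S$ an open set with $|\bar S|<|\Sigma|$. Suppose $U$ is $p$-subharmonic in $\cone_S$, has nonpositive upper limit at each point of $\partial\cone_S$, and satisfies $U(X)\le C(1+|X|)^{\alpha^+(\Sigma)}$. Then $U\le0$.
\end{cor}

The restriction $p\ge2$ cannot be relaxed independently of the dimension. For smaller $p$, removing two antipodal caps from the sphere can give a lower exponent than removing one cap of the same total measure. This happens already in $\R^3$.

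\begin{thm}\label{thm:band}
There are numbers $p_n\in(1,2)$, $n\ge3$, with $p_n\to2$ as $n\to\infty$, such that the following holds. If $1<p<p_n$, then there are a band $S=\{\sigma\in\Sph:|\sigma_1|<c\}$, $0<c<1$, and a cap $\Sigma$ for which
\[
|S|=|\Sigma|\qquad\mbox{and}\qquad\alpha^+(S)<\alpha^+(\Sigma).
\]
\end{thm}

Extending the homogeneous solution in $\cone_S$ by zero, we see that part (ii) of Theorem~\ref{thm:classical} also fails in this range. In view of Corollary~\ref{cor:PL}, one might expect it to hold for $p>2$. However, the rate of growth can be lowered by twisting the cone.

\begin{thm}\label{thm:spiral}
Assume $p>2$. There exist $\alpha,\omega>0$ and $n_0$, depending only on $p$, with the following property. For every $n\ge n_0$ there are a cap $\Sigma$ and a continuous, nonnegative, $p$-subharmonic function $U\not\equiv0$ in $\R^n$ such that
\[
|\{\sigma:U(r\sigma)>0\}|<|\Sigma|\quad\mbox{for all } r>0,\qquad U(X)\le C|X|^\alpha,\qquad \alpha<\alpha^+(\Sigma).
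\]
Moreover $U(e^tR_{\omega t}X)=e^{\alpha t}U(X)$ for all $t\in\R$, where $R_s$ is the rotation by the angle $s$ in the $(X_1,X_2)$-plane.
\end{thm}

Together, the four theorems answer the question we started with.

\begin{cor}
The analogue for \eqref{eq:plap} of Theorem~\ref{thm:classical}(i) holds in all dimensions $n\ge3$ if and only if $p\ge2$. The analogue of Theorem~\ref{thm:classical}(ii) holds in all dimensions $n\ge3$ if and only if $p=2$.
\end{cor}

\begin{remark}
We do not find the exact thresholds in a fixed dimension. In particular, our results do not decide part (i) for $p_n\le p<2$, nor part (ii) for $p>2$ and $n<n_0(p)$.
\end{remark}

The proof of Theorem~\ref{thm:FK} starts from the logarithmic substitution of Porretta and V\'eron \cite{PV}, which turns the exponent into an ergodic constant. We then integrate over level sets, following Talenti \cite{Ta}. Symmetrization was applied to the ergodic constant of a viscous Hamilton--Jacobi equation by Ferone, Giarrusso, Messano and Posteraro \cite{FGMP}. In our problem the source term and the flux are two different nonhomogeneous functions of the gradient. The new ingredient is a sharp inequality between them, Lemma~\ref{lem:pointwise}, and this is the only place where $p\ge2$ is used.

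Theorem~\ref{thm:spiral} is proved by letting $n\to\infty$, a limit which was used for $p=2$ in \cite{FH}. The limit equation is of Ornstein--Uhlenbeck type, with diffusivity $p-1$ along the gradient and $1$ across it, and caps become half-planes. We compute the effect of a slow rotation of the half-plane to second order. The result is a positive term, as for the Laplacian, plus a multiple of $p-2$ which has the opposite sign and dominates when the half-plane has almost full measure.

Section~\ref{sec:prelim} contains the notation and the standard facts which we need. Theorem~\ref{thm:FK} and Corollary~\ref{cor:PL} are proved in Section~\ref{sec:FK}, Theorem~\ref{thm:band} in Section~\ref{sec:band}, and Theorem~\ref{thm:spiral} in Section~\ref{sec:spiral}. These three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

We use the abbreviations
\[
m:=n-2,\qquad \kappa:=p-1,\qquad q:=\frac1{p-1}.
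\]
On $\Sph$, both the $(n-1)$- and the $(n-2)$-dimensional Hausdorff measures are divided by the area of $\Sph$, so that the divergence theorem and the coarea formula keep their usual form. The geodesic distance from a fixed pole is denoted by $\theta\in[0,\pi]$.

The following known results will be used; see \cite{HKM} for the basic theory of \eqref{eq:plap}.
\begin{itemize}
\item \emph{Regularity.} A $p$-harmonic function is of class $C^1$, and it is real analytic where its gradient does not vanish (see \cite{Le}). A $C^2$ function $U$ with $DU\ne0$ is $p$-subharmonic if $\Delta U+(p-2)\,e\cdot D^2U\,e\ge0$, where $e=DU/|DU|$.

\item \emph{Comparison and pasting} (\cite[Chapter 7]{HKM}). The comparison principle holds in bounded open sets. A continuous nonnegative function which is $p$-subharmonic on the set where it is positive is $p$-subharmonic.

\item \emph{Homogeneous solutions} (\cite{To,PV}). A smooth domain $S\subsetneq\Sph$ has exactly two exponents, $\alpha^-(S)<0<\alpha^+(S)$. For each of them, $\phi$ is unique up to a positive factor.

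\item \emph{Isoperimetric inequality} (see \cite{BZ}). Let $I(s)$ be the perimeter of a cap of measure $s\in(0,1)$. A smooth open set of measure $s$ has perimeter at least $I(s)$, with equality only for caps. The function $I$ is positive and continuous, and $I(s)\sim cs^{(n-2)/(n-1)}$ as $s\to0$.
\end{itemize}

Let $\alpha$ be an exponent of $S$. Since $X\cdot DU=\alpha U\ne0$, the function $\phi$ is analytic in $S$. Set
\[
w:=|\alpha|^{-1}\log\phi,\qquad \xi:=|\nabla w|,\qquad K:=\kappa|\alpha|,\qquad \Lambda:=K+\sign(\alpha)(n-p),
\]
and define
\begin{equation}\label{eq:faF}
f(\xi):=(1+\xi^2)^{(p-2)/2},\qquad a(\xi):=\xi f(\xi),\qquad F(\xi):=(\Lambda+K\xi^2)f(\xi).
\end{equation}
For a fixed sign of $\alpha$, the function $F$ is strictly increasing in $|\alpha|$. Also
\begin{equation}\label{eq:aprime}
a'(\xi)=\frac{1+\kappa\xi^2}{1+\xi^2}\,f(\xi),
\end{equation}
so $a$ is a diffeomorphism of $[0,\infty)$. Equation \eqref{eq:sph} takes either of the two forms
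\begin{equation}\label{eq:w}
-\divg\big(f(\xi)\nabla w\big)=F(\xi),\qquad\quad -\divg\big(e^{Kw}f(\xi)\nabla w\big)=\Lambda e^{Kw}f(\xi).
\end{equation}
The sets $\{w\ge t\}$ are compact in $S$. If $t<\max w$ is a regular value, the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{\{w=t\}}a(\xi)=\int_{\{w>t\}}F(\xi)=\Lambda\int_{\{w>t\}}e^{K(w-t)}f(\xi).
\end{equation}
We read off that $\Lambda>0$, and that the quantity in \eqref{eq:flux} tends to infinity as $t\to-\infty$.

Suppose now that $S=\Sigma=\{\theta<\theta_\Sigma\}$ is a cap. By uniqueness, $w$ depends only on $\theta$. Integrating \eqref{eq:w} over smaller caps shows that $w'<0$ on $(0,\theta_\Sigma)$. Hence $\xi=-w'$ solves
\begin{equation}\label{eq:ode}
\frac{d}{d\theta}\big(a(\xi)\sin^m\theta\big)=F(\xi)\sin^m\theta ,
\end{equation}
with $\xi(0)=0$. By \eqref{eq:flux}, $\xi\to\infty$ as $\theta\to\theta_\Sigma$.

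\section{The Faber--Krahn inequality for cones}\label{sec:FK}

In this section $p\ge2$, and $\alpha$ is an exponent of a domain $S$. We will regard the flux \eqref{eq:flux} as a function of the measure of $\{w>t\}$, and show that it is a subsolution of the ordinary differential equation which it satisfies in the case of a cap. The argument rests on the following inequality.

\begin{lem}\label{lem:pointwise}
For every $g\ge0$ there is a number $M(g)>0$ such that
\[
F(\xi)-F(g)\le M(g)\,\xi\,\big(a(\xi)-a(g)\big)\qquad\mbox{for all }\xi\ge0 .
\]
\end{lem}

\begin{proof}
From \eqref{eq:faF} and \eqref{eq:aprime} we compute $F'(s)=sM(s)a'(s)$, where
\[
M(s):=\frac{(p-2)\Lambda+2K+pKs^2}{1+\kappa s^2}=p|\alpha|+\frac{(p-2)(\Lambda+|\alpha|)}{1+\kappa s^2}.
\]
Since $p\ge2$ and $\Lambda>0$, the function $M$ is positive and nonincreasing. Thus $sM(s)\le\xi M(g)$ if $g\le s\le\xi$, while $sM(s)\ge\xi M(g)$ if $\xi\le s\le g$. In both cases
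\[
F(\xi)-F(g)=\int_g^\xi sM(s)a'(s)\,ds\le\xi M(g)\int_g^\xi a'(s)\,ds. \qedhere
\]
\end{proof}

As $w$ is analytic and not constant, its critical set has measure zero. By the coarea formula, $\mu(t):=|\{w>t\}|$ is therefore locally absolutely continuous. It is a decreasing bijection from $(-\infty,\max w]$ onto $[0,|S|)$, and we may define
\[
N(\mu(t)):=\int_{\{w>t\}}F(\xi),\qquad\quad \Psi:=F\circ a^{-1}.
\]
The function $N$ is locally Lipschitz on $[0,|S|)$, because $\xi$ is bounded on each set $\{w\ge t\}$. It is positive except at $0$, where it vanishes, and $N(s)\to\infty$ as $s\to|S|$.

\begin{lem}\label{lem:diffineq}
For almost every $s\in(0,|S|)$,
\begin{equation}\label{eq:diffineq}
N'(s)\le\Psi\big(N(s)/I(s)\big).
\end{equation}
Equality holds almost everywhere if and only if $S$ is a cap.
\end{lem}

\begin{proof}
By Sard's theorem and the absolute continuity of $\mu$, almost every $s$ is of the form $\mu(t)$ for a regular value $t$. For such $s$, the coarea formula yields
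\[
N'(s)\int_{\{w=t\}}\frac1\xi=\int_{\{w=t\}}\frac{F(\xi)}\xi .
\]
Define $g>0$ by $a(g)=N(s)/I(s)$, and let $P(t)$ be the perimeter of $\{w>t\}$. Using Lemma~\ref{lem:pointwise}, then \eqref{eq:flux}, and then the isoperimetric inequality, we find
\begin{align*}
\big(N'(s)-F(g)\big)\int_{\{w=t\}}\frac1\xi&\le M(g)\int_{\{w=t\}}\big(a(\xi)-a(g)\big)\\
&=M(g)\,a(g)\big(I(s)-P(t)\big)\le0 .
\end{align*}
This is \eqref{eq:diffineq}. If equality holds almost everywhere, then $\{w>t\}$ is a cap along a sequence $t\to-\infty$. So $S$ is an increasing union of caps, and hence a geodesic ball. In what follows $|S|<1$, and this ball is a cap; if $|S|=1$, the word ``cap'' in the statement is to include the ball of radius $\pi$ with a radial $\phi$. Conversely, if $S$ is a cap, then $P(t)=I(s)$ and $\xi$ is constant on $\{w=t\}$. By \eqref{eq:flux} this constant is $g$, so $N'(s)=F(g)$.
\end{proof}

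It remains to compare two functions which blow up.

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Let $\alpha_*$ be the exponent of $\Sigma$ with the same sign as $\alpha$, and let $F_*,\Psi_*,N_*$ be the corresponding functions. We suppose that $|\alpha|\le|\alpha_*|$, and show that $\alpha=\alpha_*$ and that $S$ is congruent to $\Sigma$. By Lemma~\ref{lem:diffineq}, almost everywhere in $(0,|S|)$ we have
\begin{equation}\label{eq:chain}
N'\le\Psi(N/I)\le\Psi_*(N/I),\qquad\quad N_*'=\Psi_*(N_*/I).
\end{equation}

Fix $s_0\in(0,|S|)$. On $(0,s_0]$ the ratios $N/I$ and $N_*/I$ are bounded, so $(N-N_*)'\le C|N-N_*|/I$ there. Since $1/I$ is integrable near $0$ and $N(0)=N_*(0)$, Gronwall's inequality gives $N\le N_*$. As $s_0$ is arbitrary and $N$ blows up at $|S|$, it follows that $|S|=|\Sigma|$.

For the opposite inequality we argue from the point of blow-up. Let
\[
H(\zeta):=\zeta^p\,\Psi_*(\zeta^{1-p}),\qquad\zeta>0 .
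\]
This function extends smoothly to $\zeta=0$. Indeed, if $\zeta^{1-p}=a(1/v)$, then
\[
\zeta=v(1+v^2)^{-(p-2)q/2},\qquad H(\zeta)=(\Lambda_*v^2+K_*)(1+v^2)^{-(p-2)q/2},
\]
and $v\mapsto\zeta$ is a diffeomorphism near $0$. By \eqref{eq:chain},
\[
(N^{-q})'\ge-qI^{-pq}H\big(I^qN^{-q}\big),
\]
and equality holds for $N_*$. On $[s_0,|\Sigma|]$ the function $I$ is bounded away from zero. Hence the difference $d:=N^{-q}-N_*^{-q}\ge0$ satisfies $d'\ge-Cd$ on this interval. But $d(s)\to0$ as $s\to|\Sigma|$, and therefore $d\equiv0$.

We have shown that $N\equiv N_*$, so both inequalities in \eqref{eq:chain} are equalities. The second one gives $\alpha=\alpha_*$. The first one, by Lemma~\ref{lem:diffineq}, shows that $S$ is a cap.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PL}]
Choose a smooth domain $S'\supseteq\bar S$ with $|S'|<|\Sigma|$, by taking a smooth neighborhood of $\bar S$ and joining its components with thin tubes. By Theorem~\ref{thm:FK}, the positive homogeneous solution $V$ in $\cone_{S'}$ has degree $\alpha^+(S')>\alpha^+(\Sigma)$. It is bounded away from zero on $\bar S$. Given $\eta>0$, we thus have $U\le\eta V$ on the boundary of $\cone_S\cap\{|X|<R\}$ for all large $R$. The comparison principle gives $U\le\eta V$ in $\cone_S$, and we let $\eta\to0$.
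\end{proof}

\section{Counterexamples for $p<2$}\label{sec:band}

In this section $1<p<2$ and all exponents are positive. We compare the size of the complement of a band with that of a cap, when both have a small exponent. Write
\[
b:=n-p>1,\qquad J(\theta):=\sin^{mq}\theta,\qquad Y_0:=qb\int_0^\pi J .
\]
Since $mq>1$, for each fixed $\theta_1\in(0,\pi)$ we have
\begin{equation}\label{eq:Jasym}
\int_{\theta_1}^{\pi-\delta}\frac{d\theta}{J}\sim\frac{\delta^{1-mq}}{mq-1}\qquad\mbox{as }\delta\to0 .
\end{equation}
Given a positive solution $\xi$ of \eqref{eq:ode}, put $y:=a(\xi)^q$ and $Y:=Jy$. Because $F/a=\Lambda/\xi+K\xi$ and $qK=\alpha$, the equation becomes
\begin{equation}\label{eq:Y}
Y'=q\Lambda J\,\frac y\xi+\alpha\xi Y,\qquad\mbox{where}\quad e^{-q/\xi^2}\le\frac y\xi=(1+\xi^{-2})^{-(2-p)q/2}\le1 .
\end{equation}
Note that $b\le\Lambda\le b+\alpha$. In the next two lemmas $n$ and $p$ are fixed, and $o(1)$ refers to the limit $\alpha\to0$. We begin with caps.

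\begin{lem}\label{lem:capsmall}
If $\Sigma$ is a cap of radius $\pi-\delta$ and $\alpha^+(\Sigma)\le\alpha$, then
\[
(mq-1)\,\delta^{mq-1}\le(1+o(1))\,\alpha Y_0 .
\]
\end{lem}

\begin{proof}
Fix $\eta>0$. As $y/\xi\to1$ when $\xi\to\infty$, we have $\xi\le(1+\eta)y+C_\eta$. Thus \eqref{eq:Y}, applied with the exponent $\alpha^+(\Sigma)$, gives
\begin{equation}\label{eq:Yupper}
Y'\le q(b+\alpha)J+\alpha C_\eta Y+(1+\eta)\alpha Y^2/J .
\end{equation}
For $\theta\le\pi/2$ the function $J$ increases, so $y'\le Y'/J\le qb+C\alpha(1+y^2)$. If $\alpha$ is small, it follows that $\delta<\pi/2$ and that $y$ is bounded on $[0,\pi/2]$, uniformly in $\alpha$. Inserting this bound in \eqref{eq:Yupper}, we get $Y(\pi/2)\le qb\int_0^{\pi/2}J+O(\alpha)$. Therefore the function
\[
Z(\theta):=e^{-\alpha C_\eta\theta}\,Y(\theta)+q(b+\alpha)\int_\theta^\pi J
\]
satisfies $Z(\pi/2)\le Y_0+O(\alpha)$. By \eqref{eq:Yupper}, it also satisfies $Z'\le(1+2\eta)\alpha Z^2/J$ for small $\alpha$. Since $Z$ blows up at $\pi-\delta$,
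\[
\frac1{Y_0+O(\alpha)}\le(1+2\eta)\,\alpha\int_{\pi/2}^{\pi-\delta}\frac{d\theta}J .
\]
This forces $\delta\to0$. The lemma follows from \eqref{eq:Jasym}, as $\eta$ is arbitrary.
\end{proof}

To construct bands, take any $\alpha>0$ and solve \eqref{eq:ode} to the right of $\pi/2$ with $\xi(\pi/2)=0$. The solution is positive for $\theta>\pi/2$, and \eqref{eq:Y} gives
\begin{equation}\label{eq:Ylower}
Y'\ge\alpha Y^2/J .
\end{equation}
As $1/J$ is not integrable near $\pi$, the solution blows up at a point $\pi-\delta_\alpha<\pi$. From $(\log Y)'=q\Lambda/\xi+\alpha\xi$ we see that $\xi$ is not integrable near this point. Thus $w(\theta):=-\int_{\pi/2}^\theta\xi$, extended evenly across the equator, solves \eqref{eq:w} in the band
\[
S_\alpha:=\{\delta_\alpha<\theta<\pi-\delta_\alpha\}
\]
and tends to $-\infty$ on its boundary. In other words, $\alpha^+(S_\alpha)=\alpha$.

Let us call a number $Y_1>0$ \emph{admissible} if there is $\theta_1\in(\pi/2,\pi)$ such that, for every $\alpha>0$, this solution either blows up no later than $\theta_1$ or satisfies $Y(\theta_1)\ge Y_1$.

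\begin{lem}\label{lem:criterion}
Suppose there is an admissible number $Y_1$ with
\begin{equation}\label{eq:criterion}
(Y_1/Y_0)^{p-1}>2^{-1+p/(n-1)} .
\end{equation}
Then, for all small $\alpha>0$, the cap $\Sigma$ with $|\Sigma|=|S_\alpha|$ satisfies $\alpha^+(\Sigma)>\alpha$.
\end{lem}

\begin{proof}
If $\pi-\delta_\alpha>\theta_1$, then \eqref{eq:Ylower} gives $\alpha\int_{\theta_1}^{\pi-\delta_\alpha}J^{-1}\le1/Y_1$. By \eqref{eq:Jasym}, we have in any case
\[
(mq-1)\,\delta_\alpha^{mq-1}\ge(1-o(1))\,\alpha Y_1 .
\]
Assume that $\alpha^+(\Sigma)\le\alpha$ along a sequence $\alpha\to0$, and let $\pi-\delta$ be the radius of $\Sigma$. Then $\delta\to0$ by Lemma~\ref{lem:capsmall}. The complements of $\Sigma$ and $S_\alpha$ have the same measure, so $(\delta_\alpha/\delta)^{n-1}\to1/2$. Using Lemma~\ref{lem:capsmall} again, we obtain
\[
Y_1/Y_0\le\lim\,(\delta_\alpha/\delta)^{mq-1}=2^{-(mq-1)/(n-1)} .
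\]
Since $(p-1)(mq-1)=n-1-p$, this contradicts \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We verify \eqref{eq:criterion} in two ranges. With $\tau:=\theta-\pi/2$, the solution which defines $S_\alpha$ satisfies
\begin{equation}\label{eq:alower}
\frac{d}{d\tau}a(\xi)\ge m\,a(\xi)\tan\tau+b\,f(\xi),\qquad \xi=0\ \mbox{ at }\tau=0 .
\end{equation}
This inequality does not involve $\alpha$.

Case (i): $n$ is fixed and $p$ is close to $1$. Observe that $a^2+f^2=(1+\xi^2)^{p-1}\ge1$. As long as $a(\xi)<1$, the angle $\Theta:=\arcsin a(\xi)$ therefore obeys
\[
\Theta'\ge b+m\tan\tau\tan\Theta .
\]
It follows first that $\Theta\ge\tau$, and then that $\Theta'\ge b+\tau^2$. So $a(\xi)$ reaches the value $1$ no later than at the root $\bar\tau\in(0,\pi/2)$ of $b\bar\tau+\bar\tau^3/3=\pi/2$. Since $Y$ is increasing, $Y_1:=\cos^{mq}\bar\tau$ is admissible.

As $p\to1$, we have $Y_0^{p-1}\le(\pi nq)^{1/q}\to1$, while $\bar\tau$ tends to a limit $\tau_*<\pi/(2(n-1))$. By the concavity of $\log\cos$ on $[0,\pi/4]$,
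\[
\cos\tau_*>\cos\frac{\pi}{2(n-1)}\ge2^{-1/(n-1)} .
\]
Hence the lower limit of the left side of \eqref{eq:criterion} exceeds $2^{-m/(n-1)}$, which is the limit of the right side. Thus \eqref{eq:criterion} holds for all $p$ sufficiently close to $1$.

Case (ii): $n$ is large. By \eqref{eq:aprime} we have $a'\le f$, so \eqref{eq:alower} implies $\xi\ge b\tau\ge m\tau$. Put $\tau_0:=n^{-3/4}$. Integrating the first term in \eqref{eq:Y}, and taking $\theta_1$ near $\pi$, we see that every positive number less than
\[
\bar Y:=qb\,e^{-q/(m\tau_0)^2}\int_{\tau_0}^{\pi/2}\cos^{mq}\tau\,d\tau
\]
is admissible. Let $c_n:=\cos^m(2n^{-5/8})$, and note that $c_n\to1$. The last integral is at least $n^{-5/8}c_n^q$, while the integral over $(0,\tau_0)$ is at most $n^{-3/4}$. Consequently
\[
Y_0=2qb\int_0^{\pi/2}\cos^{mq}\tau\,d\tau\le2qb\,(1+n^{-1/8})\,c_n^{-q}\int_{\tau_0}^{\pi/2}\cos^{mq}\tau\,d\tau ,
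\]
and therefore
\[
(\bar Y/Y_0)^{p-1}\ge2^{1-p}\,\frac{c_n\,e^{-1/(m\tau_0)^2}}{1+n^{-1/8}}=:2^{1-p-\varepsilon_n}.
\]
The numbers $\varepsilon_n>0$ do not depend on $p$, and they tend to zero. Thus \eqref{eq:criterion} holds for some admissible $Y_1$ whenever $1<p<2-\varepsilon_n-2/(n-1)$.

We take $p_n$ to be the larger of the two thresholds and apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Spiral subsolutions for $p>2$}\label{sec:spiral}

We now fix $p>2$. Points of $\R^2$ are written $z=(x,y)$, and $\jp z:=(1+|z|^2)^{1/2}$. We denote by $\mathcal G$ the standard Gaussian measure on $\R^2$, and set $\Phi(t):=\mathcal G(\{x<t\})$. For $\alpha,\omega>0$, consider the operator
\[
\LL u:=\Delta u+(p-2)\Delta^N_\infty u-xu_x-yu_y+\omega(yu_x-xu_y)+\alpha u .
\]
Here $\Delta^N_\infty u:=e\cdot D^2u\,e$ with $e=\nabla u/|\nabla u|$. At a critical point, $\Delta_\infty^Nu$ is defined to be the minimum of $e\cdot D^2u\,e$ over $|e|\le1$. We will see in Lemma~\ref{lem:lift} that $\LL$ is the limit, as $n\to\infty$, of the $p$-Laplacian on functions with spiral symmetry.

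\subsection{The half-plane solution}
When $\omega=0$, the operator $\LL$ acts on monotone functions of $x$ as
\[
L:=\kappa\,\partial_x^2-x\,\partial_x+\alpha=\kappa\gamma^{-1}\partial_x\gamma\,\partial_x+\alpha,\qquad\gamma(x):=e^{-qx^2/2}.
\]
For $0<\alpha\le1/2$, define
\[
\varphi(x):=\alpha\int_0^\infty\big(1-e^{xs-\kappa s^2/2}\big)\frac{ds}{s^{1+\alpha}},\qquad E(x):=\int_0^\infty e^{xs-\kappa s^2/2}\,\frac{ds}{s^\alpha}.
\]
Then $\varphi'=-\alpha E$. We have $L\varphi=0$, because $L$ maps the first integrand to the $s$-derivative of $s^{-\alpha}(e^{xs-\kappa s^2/2}-1)$. By differentiation,
\[
(L-1)\varphi'=0,\qquad(L-2)\varphi''=0 .
\]
The function $E$ is positive, increasing and log-convex. Uniformly in $\alpha$, its derivatives satisfy
\begin{equation}\label{eq:Ebounds}
c_j\jp x^{-1-j}\le E^{(j)}(x)\le C_j\qquad\mbox{for }x\le0,\ j\ge0 .
\end{equation}
Thus $\varphi$ is decreasing and concave. As $\varphi(0)>0$, it has exactly one zero $x_0>0$. When $\alpha\to0$, we have $\varphi\to1$ locally uniformly, so $x_0\to\infty$, and
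\[
E\to E_0:=q\gamma^{-1}\int_{-\infty}^x\gamma .
\]

Let $\mathcal P$ be the algebra of smooth functions on $\R$ each of whose derivatives grows at most polynomially as $x\to-\infty$. It is closed under taking primitives and under the map $g\mapsto\gamma^{-1}\int_{-\infty}^x\gamma g$. By \eqref{eq:Ebounds}, it contains $\varphi$, $1/\varphi'$ and $1/\varphi''$. Hence it contains the functions
\[
T:=\frac{q}{\gamma E^2}\int_{-\infty}^x\gamma E^2,\qquad\vartheta:=\int_x^{x_0}T,\qquad h:=\vartheta\varphi' .
\]
These are chosen so that $h(x_0)=0$ and
\begin{equation}\label{eq:h}
(L-1)h=\frac{\kappa}{\gamma\varphi'}\big(\gamma\varphi'^2\vartheta'\big)'=-\varphi' .
\end{equation}
The function $yh(x)$ will be the first-order correction due to the rotation. The second-order correction is governed by
\[
g:=xh-h'-(p-2)(\vartheta^2\varphi')',\qquad\quad\mathcal I:=\int_{-\infty}^{x_0}g\,\varphi\,\gamma\,dx .
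\]

\begin{lem}\label{lem:identity}
We have
\[
\mathcal I=\int_{-\infty}^{x_0}T^2\big(\kappa\varphi'^2+(p-2)\,x\varphi\varphi'\big)\,\gamma\,dx .
\]
\end{lem}

\begin{proof}
Put $P_0:=\gamma\varphi^2$, $P_1:=-\gamma\varphi\varphi'$ and $P_2:=\gamma\varphi'^2$, so that $P_1^2=P_0P_2$. The equation $L\varphi=0$ and the definition of $T$ give
\[
P_0'=-qxP_0-2P_1,\quad P_1'=q\alpha P_0-P_2,\quad P_2'=qxP_2+2q\alpha P_1,\quad(P_2T)'=qP_2 .
\]
With these relations one checks that $W:=xP_2+(qx^2-1)P_1+q\alpha xP_0$ satisfies
\begin{equation}\label{eq:W}
W'=2(P_2+qxP_1),\qquad\quad(xP_1T)'=qxP_1-TW .
\end{equation}
We now integrate by parts on $(-\infty,x_0)$. There are no boundary terms, since $\varphi(x_0)=\vartheta(x_0)=0$ and $\gamma$ decays rapidly. As $\varphi'(\varphi\gamma)'=P_2+qxP_1$ and $1-q=(p-2)q$, we find
\[
\mathcal I=\int\vartheta\big(P_2-(p-2)qxP_1\big)+(p-2)\int\vartheta^2(P_2+qxP_1).
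\]
By the first identity in \eqref{eq:W} and $\vartheta'=-T$, the last integral equals $\int\vartheta TW$. The second identity then gives
\[
\mathcal I=\int\vartheta\,\big(\kappa P_2T-(p-2)xP_1T\big)'=\int T^2\big(\kappa P_2-(p-2)xP_1\big). \qedhere
\]
\end{proof}

For $p=2$ this integral would be positive, in agreement with Theorem~\ref{thm:classical}. For $p>2$, the second term wins by a logarithm.

\begin{lem}\label{lem:negative}
If $\alpha$ is sufficiently small, then $\mathcal I<0$.
\end{lem}

\begin{proof}
In this proof, constants do not depend on $\alpha$. Since $E$ increases, we have $T\le q\gamma^{-1}\int_{-\infty}^x\gamma\le C$ for $x\le0$. On $[0,x_0]$, the identity $\kappa(\gamma E)'=\gamma\varphi$ shows that $\gamma E$ is increasing and bounded by a constant. Writing $\gamma E^2=(\gamma E)^2/\gamma$, we deduce that
\[
T(x)\le T(0)+q\gamma(x)\int_0^x\gamma^{-1}\le C\qquad\mbox{for }0\le x\le x_0 .
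\]
According to Lemma~\ref{lem:identity},
\[
\frac{\mathcal I}\alpha=\int_{-\infty}^{x_0}T^2\,\gamma E\,\big(\kappa|\varphi'|-(p-2)\,x\varphi\big)\,dx .
\]
The integral over $(-\infty,0)$ is bounded, by \eqref{eq:Ebounds}. As $\int_0^{x_0}|\varphi'|=\varphi(0)\le C$, we obtain
\[
\frac{\mathcal I}\alpha\le C-(p-2)\int_0^{x_0}T^2\,\gamma E\,x\varphi\,dx .
\]
Let $\alpha\to0$. Then $T$ converges pointwise to the function $T_0$ defined in the same way from $E_0$. By Fatou's lemma, the lower limit of the last integral is at least $\int_0^\infty T_0^2\,\gamma E_0\,x\,dx$. As $x\to\infty$, the function $\gamma E_0$ has a positive limit, and so $T_0\sim q\gamma\int_0^x\gamma^{-1}\sim1/x$. The integral therefore diverges, and $\mathcal I/\alpha\to-\infty$.
\end{proof}

\subsection{A rotating subsolution}
From now on $\alpha\in(0,1/2]$ is fixed so that $\mathcal I<0$. The next result says that rotation allows a subsolution to live on a set of smaller measure than the half-plane $\{\varphi>0\}$.

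\begin{prop}\label{prop:gauss}
For small $\omega>0$ there are a bounded open rectangle $Q$ and a function $u\in C^\infty(\bar Q)$ such that $\LL u>0$ on $\bar Q$, $u<0$ on $\partial Q$, and
\[
0<\mathcal G(\{u>0\})<\Phi(x_0).
\]
\end{prop}

\begin{proof}
Constants in this proof do not depend on $\omega$. Fix $\eta>0$ so small that $\mathcal I+\eta\int_{-\infty}^{x_0}\varphi\gamma<0$. We first choose $A,B\in\mathcal P$ with
\begin{equation}\label{eq:AB}
LA=g+\eta,\qquad\quad(L-2)B=-h' .
\end{equation}
To see that this is possible, let $\psi$ be $\varphi$ or $\varphi''$, respectively, and let $k\in\mathcal P$ be the right side. On $(-\infty,0]$, a solution is given by $\psi$ times a primitive of $q(\gamma\psi^2)^{-1}\int_{-\infty}^x\gamma\psi k$. It has the required growth, and it extends to $\R$ because the equation is linear. Green's formula shows that
\[
\kappa\gamma(x_0)\,|\varphi'(x_0)|\,A(x_0)=\int_{-\infty}^{x_0}\varphi\,\gamma\,LA=\mathcal I+\eta\int_{-\infty}^{x_0}\varphi\gamma ,
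\]
and hence $A(x_0)<0$.

\emph{Step 1: an approximate solution.} Define
\[
v:=\varphi(x)+\omega\,y\,h(x)+\omega^2v_2,\qquad v_2:=A(x)+(y^2-1)B(x).
\]
Where $v_x\ne0$, we have
\[
\Delta_\infty^Nv=\frac{v_{xx}+2\beta v_{xy}+\beta^2v_{yy}}{1+\beta^2},\qquad\beta:=\frac{v_y}{v_x}=\omega\vartheta+O(\omega^2).
\]
Since $2\vartheta h'-\vartheta^2\varphi''=(\vartheta^2\varphi')'$, it follows that $\Delta_\infty^Nv=v_{xx}+\omega^2(\vartheta^2\varphi')'+O(\omega^3)$. Collecting powers of $\omega$, we find
\[
\LL v=L\varphi+\omega y\big[(L-1)h+\varphi'\big]+\omega^2\big[LA-g+(y^2-1)\big((L-2)B+h'\big)\big]+O(\omega^3).
\]
By \eqref{eq:h} and \eqref{eq:AB}, the right side is $\eta\omega^2+O(\omega^3)$.

We make this uniform in $z$. The functions $\varphi,h,A,B$ and $1/\varphi'$ belong to $\mathcal P$. Moreover $|\varphi''|\le C|\varphi'|$ for $x\le x_0+1$, since $E'/E$ is positive and increasing. Hence there are $C$ and an integer $\ell\ge3$ such that, if $x\le x_0+1$ and $C\omega\jp z^\ell\le1$, then
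\begin{equation}\label{eq:vbounds}
\begin{gathered}
|v-\varphi|\le C\omega\jp z^\ell,\qquad v_x\le\tfrac12\varphi'<0,\qquad|D^2v|\le C|\nabla v|,\\
|\LL v-\eta\omega^2|\le C\omega^3\jp z^\ell .
\end{gathered}
\end{equation}
Set $R:=\omega^{-1/(2\ell)}$ and $Q:=(-R,x_0+1)\times(-R,R)$. On $\bar Q$ we have $\omega\jp z^\ell\le C\omega^{1/2}$, so \eqref{eq:vbounds} holds there when $\omega$ is small.

\emph{Step 2: cutting off.} Let $\chi:=\omega^3\jp z^{8\ell}$ and $u:=v-\chi$. On the side $x=x_0+1$ of $Q$ we have $v\le\varphi(x_0+1)+C\omega^{1/2}<0$. On the other three sides, $\chi\ge\omega^{-1}$ and $v\le CR\le C\omega^{-1/2}$. Thus $u<0$ on $\partial Q$, while $u(0)>0$.

At a point of $\bar Q$, let $e$ be a vector as in the definition of $\Delta_\infty^Nu$. Then
\[
\Big|e-\frac{\nabla v}{|\nabla v|}\Big|\le\frac{2|\nabla\chi|}{|\nabla v|}.
\]
This is also true at critical points of $u$, where the right side equals $2$. Using $|D^2v|\le C|\nabla v|$, we get $\Delta_\infty^Nu\ge\Delta_\infty^Nv-C|\nabla\chi|-|D^2\chi|$. As $\chi$ is radial,
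\[
\LL u\ge\LL v+\big[z\cdot\nabla\chi-\alpha\chi-C|\nabla\chi|-C|D^2\chi|\big].
\]
Since $8\ell>\alpha$, the bracket is positive outside a fixed disc, and so it is at least $-C\omega^3$ everywhere. Therefore $\LL u\ge\eta\omega^2-C\omega^{5/2}>0$ on $\bar Q$.

\emph{Step 3: the measure.} Let $s(y):=v_2(x_0,y)/|\varphi'(x_0)|+\omega^{1/4}$. Since $\varphi(x_0)=h(x_0)=0$, Taylor's formula gives, for $|y|<R$,
\[
v\big(x_0+\omega^2s(y),y\big)=-|\varphi'(x_0)|\,\omega^{9/4}+O(\omega^{5/2})<0 .
\]
As $u<v$ and $v_x<0$ in $Q$, the set $\{u>0\}$ is contained in $\{x<x_0+\omega^2s(y)\}$. The Gaussian mean of $y^2-1$ is zero, and $\Phi''$ is bounded. Hence
\[
\mathcal G(\{u>0\})\le\Phi(x_0)+\omega^2\Phi'(x_0)\Big(\frac{A(x_0)}{|\varphi'(x_0)|}+\omega^{1/4}\Big)+C\omega^4 .
\]
Because $A(x_0)<0$, the right side is less than $\Phi(x_0)$ for small $\omega$.
\end{proof}

\subsection{Return to finite dimensions}
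Fix $\omega$, $Q$ and $u$ as in Proposition~\ref{prop:gauss}. Extend $u^+=\max\{u,0\}$ by zero to a continuous function on $\R^2$, which we identify with the complex plane. For $X\in\R^n\setminus\{0\}$, define
\[
z(X):=\sqrt n\,(X_1+iX_2)\,|X|^{-1-i\omega},\qquad U(X):=|X|^\alpha\,u^+(z(X)),
\]
and set $U(0):=0$. The function $U$ is continuous and has the symmetry stated in Theorem~\ref{thm:spiral}.

\begin{lem}\label{lem:lift}
If $n$ is sufficiently large, then $U$ is $p$-subharmonic in $\R^n$.
\end{lem}

\begin{proof}
On $\{U>0\}$ the function $U$ is smooth, and its symmetry implies $DU\neq0$. By pasting and by the same symmetry, it is enough to show that
\begin{equation}\label{eq:want}
\Delta U+(p-2)\,e\cdot D^2U\,e>0,\qquad e:=DU/|DU|,
\end{equation}
at the points of $\{U>0\}$ with $|X|=1$. At such points $z=\sqrt n\,\Pi X$ lies in the fixed bounded set $Q$, where $\Pi$ is the projection onto the first two coordinates. In the operator norm we have $Dz=\sqrt n\,\Pi+O(1)$ and $D^2z=O(\sqrt n)$, and so
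\begin{equation}\label{eq:DU}
DU=\sqrt n\,\Pi^t\,\nabla u+O(1),\qquad D^2U=n\,\Pi^tD^2u\,\Pi+O(\sqrt n).
\end{equation}
Next, $r\partial_rU=\alpha u+\omega(yu_x-xu_y)$ and $(r\partial_r)^2U=O(1)$, while the spherical Laplacian of $U$ equals $n\Delta u-z\cdot D^2u\,z-(n-1)z\cdot\nabla u$. The formula for $\Delta$ in polar coordinates gives
\begin{equation}\label{eq:DeltaU}
n^{-1}\Delta U=\Delta u-z\cdot\nabla u+\omega(yu_x-xu_y)+\alpha u+O(1/n).
\end{equation}

Suppose that \eqref{eq:want} fails at some point for infinitely many $n$. Along a subsequence, $z$ tends to a point $z_*\in\bar Q$, and $\Pi e$ tends to a vector $e_*$ with $|e_*|\le1$. If $\nabla u(z_*)\ne0$, then $e_*$ is the direction of $\nabla u(z_*)$, by \eqref{eq:DU}. It now follows from \eqref{eq:DU} and \eqref{eq:DeltaU} that $\LL u(z_*)\le0$, contrary to Proposition~\ref{prop:gauss}.
\end{proof}

We also need to know that, in high dimensions, caps do no better than the half-plane.

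\begin{lem}\label{lem:caplarge}
Let $0<x_1<x_0$, and let $\Sigma$ be the cap of radius $\pi/2+x_1/\sqrt m$. If $n$ is sufficiently large, then $\alpha^+(\Sigma)>\alpha$.
\end{lem}

\begin{proof}
On $(-\infty,x_1]$, the function $G_0:=-\varphi'/\varphi$ is positive, is bounded together with its derivative, and solves $\kappa G_0'=xG_0+\alpha+\kappa G_0^2$. Choose $x_2<0$ such that $x+2\kappa G_0\le-1$ for $x\le x_2$. If $k$ is large, then $\zeta:=1+e^{k(x-x_2)}$ satisfies $\kappa\zeta'-(x+2\kappa G_0)\zeta\ge1$ on $(-\infty,x_1]$. For small $\eta>0$, the function $\bar G:=G_0+\eta\zeta$ therefore satisfies
\begin{equation}\label{eq:Gbar}
\bar G\ge\eta,\qquad\kappa\bar G'\ge x\bar G+\alpha+\kappa\bar G^2+\eta/2\qquad\mbox{on }(-\infty,x_1].
\end{equation}
Both $\bar G$ and $\bar G'$ are bounded on this half-line.

Suppose that $\alpha_*:=\alpha^+(\Sigma)\le\alpha$, and let $\xi$ be the corresponding solution of \eqref{eq:ode}. In the variables $\theta=\pi/2+x/\sqrt m$ and $G=\alpha_*\xi/\sqrt m$, that equation reads
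\[
\frac{1+\kappa\xi^2}{1+\xi^2}\,G'=\sqrt m\,\tan\Big(\frac x{\sqrt m}\Big)G+\frac{\alpha_*(\kappa\alpha_*+n-p)}m+\kappa G^2 .
\]
The function $G$ vanishes at $x=-\pi\sqrt m/2$ and blows up at $x_1$. So there is a first point where $G=\bar G$, and there $G'\ge\bar G'$. At this point $\xi\ge\eta\sqrt m/\alpha$, so the coefficient of $G'$ is $\kappa+O(1/m)$. Furthermore, $\sqrt m\tan(x/\sqrt m)\le x+O(1/m)$ on the whole interval $(-\pi\sqrt m/2,x_1]$. We conclude that
\[
\kappa\bar G'\le x\bar G+\alpha+\kappa\bar G^2+O(1/m)
\]
at the point of contact. For large $n$, this contradicts \eqref{eq:Gbar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
By Proposition~\ref{prop:gauss}, we may choose $x_1\in(0,x_0)$ with
\[
0<\mathcal G(\{u>0\})<\Phi(x_1).
\]
Let $\Sigma$ be the cap in Lemma~\ref{lem:caplarge}. If $\sigma$ is uniformly distributed on $\Sph$, then the density of $\sqrt n(\sigma_1,\sigma_2)$ is proportional to $(1-|z|^2/n)_+^{(n-4)/2}$, and it converges in $L^1$ to the Gaussian density. Thus, as $n\to\infty$,
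\[
|\Sigma|\to\Phi(x_1),\qquad\quad|\{\sigma:U(r\sigma)>0\}|\to\mathcal G(\{u>0\}).
\]
The measure on the right does not depend on $r$, by the symmetry of $U$. For large $n$ it is therefore positive and less than $|\Sigma|$. The bound $U\le C|X|^\alpha$ holds by construction, and the remaining assertions are Lemmas~\ref{lem:lift} and~\ref{lem:caplarge}.
\end{proof}

\end{document}
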